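# Class groups and spinor class fields of lattices in a fixed representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the class groups of the lattices in any faithful representation of a semisimple group of noncompact type over a number field: they are all the finite abelian groups killed by the exponent of the fundamental group. We also characterize the extensions that occur as spinor class fields, explicitly for quadratic and quaternionic skew-hermitian spaces.

*Keywords:* Class numbers, spinor class fields, semisimple groups, skew-hermitian forms.

## 1. Introduction

Fix a number field $K$, a central simple $K$-algebra $D$ with a maximal order $\mathcal O_D$, and a finitely generated left $D$-module $V$. Let $G\subset \mathrm{GL}_D(V)$ be a connected semisimple $K$-group. By a *lattice* we mean a full $\mathcal O_K$-lattice in $V$ that is stable under $\mathcal O_D$. For $D=K$, the space $V$ is an arbitrary faithful representation of an arbitrary semisimple group. For a quaternion algebra $D$, the main example is the special unitary group of a skew-hermitian form of rank at least 2. We write $G_E$ for the group of $E$-points and $G_{\mathfrak p}$ for $G_{K_{\mathfrak p}}$. The $G_K$-orbit of a lattice is its *class*, its adelic orbit is its *genus*, and its *class number* is the number of classes in its genus.

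Let $\rho:\widetilde G\to G$ be the universal cover, $F$ its kernel, and $f$ the exponent of $F$. The *spinor norm* is the connecting map $\theta:G_E\to H^1(E,F)$. For a finite place $\mathfrak p$, let $H_{\mathfrak p}(\Lambda)$ be the image under $\theta$ of the stabilizer of $\Lambda_{\mathfrak p}$. The spinor genera in the genus of $\Lambda$ form the finite abelian group
$$C(\Lambda)=\operatorname{coker}\Big(G_K\longrightarrow\bigoplus_{\mathfrak p\text{ finite}}H^1(K_{\mathfrak p},F)/H_{\mathfrak p}(\Lambda)\Big).$$
One says that $G$ has *noncompact type* if each $K$-simple factor is noncompact at some archimedean place. Strong approximation then identifies $C(\Lambda)$ with the set of classes in the genus, and $C(\Lambda)$ is called the *class group* [14, §8.2].

When $F\cong\mu_n$, we regard $H_{\mathfrak p}(\Lambda)$ as a subgroup of $K_{\mathfrak p}^*$ containing the $n$-th powers, and we put $H_{\mathfrak p}(\Lambda)=\theta(G_{\mathfrak p})$ at archimedean places. The *spinor class field* $\Sigma_\Lambda$ is the largest abelian extension of $K$ whose local norm groups contain all the $H_{\mathfrak p}(\Lambda)$. Its Galois group is $C(\Lambda)$ [2].

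Much work has gone into computing these invariants for a given lattice. Quadratic lattices were treated by Kneser [11] and Beli [6], and skew-hermitian lattices by Böge [7], Arenas-Carmona [3, 4], and Arenas-Carmona and Quiroz [5].

For general groups, Platonov, Bondarenko and Rapinchuk [13] studied which values the invariants can take. Their realization theorem says that every finite abelian group of exponent $f$ is a class group of a given $G$ of noncompact type. However, the representation is constructed for the purpose (see also [14, §8.2]). To our knowledge, the following questions have been open except for special representations, such as the standard one of an orthogonal group in Question I.

**Question I:** Which groups $C(\Lambda)$ occur when $G$ and $V$ are both given?

**Question II:** Which fields $\Sigma_\Lambda$ occur?

Our main result answers the first question with no restriction on $G$ or $V$.

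**Theorem 1.** *Up to isomorphism, the groups $C(\Lambda)$ of the lattices in $V$ are exactly the finite abelian groups killed by $f$. If $D=K$, each of them is attained by a free lattice. In particular, if $G$ has noncompact type, the class numbers of the lattices in $V$ are exactly the positive integers whose prime factors divide $f$.*

For the second question we need more notation. Over a field $E$ that splits $D$ we have $V_E=E^{\deg D}\otimes W$ and $G\subset\mathrm{SL}(W)$. Put $m=\dim W$, and let $Z$ be the group of scalars in $G$. A *transvection* is a unipotent $g\in G_{\bar K}$ such that $g-1$ has rank 1 on $W$. We write $G=\mathrm{SO}(W)$ if $G$ is the full special orthogonal group of a quadratic form on $W$.

**Theorem 2.** *Assume $F\cong\mu_n$. Let $\Sigma/K$ be a finite abelian extension, with completions $\Sigma_{\mathfrak p}$ and local norm groups $N_{\mathfrak p}$. Then $\Sigma$ is the spinor class field of a lattice in $V$ if and only if:*

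1. *$\theta(G_{\mathfrak p})\subset N_{\mathfrak p}$ at every archimedean place;*
2. *at every finite place, some local lattice satisfies $H_{\mathfrak p}(\Lambda)\subset N_{\mathfrak p}$.*

*In the cases below, condition 2 at $\mathfrak p$ is equivalent to the entry in the last column.*

| $D_{\mathfrak p}$ | $G$ | Hilbert symbol on $N_{\mathfrak p}\times N_{\mathfrak p}$ | Condition |
|---|---|---|---|
| split | no transvections, $G\ne\mathrm{SO}(W)$ | – | $\theta(Z_{K_{\mathfrak p}})\subset N_{\mathfrak p}$ |
| split | $\mathrm{SO}(W)$ | nontrivial | $m$ is odd or $\det W\in N_{\mathfrak p}$ |
| split | $\mathrm{SO}(W)$ | trivial | $W$ is similar to $\langle1,\dots,1,d\rangle$ with $d\in N_{\mathfrak p}$ |
| quaternion division | $\mathrm{SU}(h)$, $h$ skew-hermitian of rank $r$ | – | $\Sigma_{\mathfrak p}=K_{\mathfrak p}$, or $\Sigma_{\mathfrak p}=K_{\mathfrak p}(\sqrt\delta)$ with $\det h\in(-\delta)^rK_{\mathfrak p}^{*2}$ |

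*Table 1: Local conditions on a spinor class field.*

Here $\det h$ is the reduced norm of a Gram matrix. The table covers all quadratic spaces of dimension at least 3 and all quaternionic skew-hermitian spaces of rank at least 2. For $D=K$ and $n>1$ it also covers every faithful representation of every $K$-simple group with $F\cong\mu_n$, since such a group has no transvections (Lemma 2.2). We do not make condition 2 explicit in the cases missing from the table.

The next result deals with the groups for which classes and spinor genera may differ.

**Theorem 3.** *Let $D=K$ and assume that $G$ does not have noncompact type. Then every positive integer divides the class number of some lattice in $V$.*

For lattices in a space of twice the dimension, see [13] and [14, §8.3]. Rapinchuk [16] proved the statement for definite quadratic forms and generalized it to groups of compact type, so we claim novelty only for groups having both compact and noncompact factors. Together, Theorems 1 and 3 give a converse to strong approximation in each single representation: for $D=K$, the class numbers in $V$ are bounded only if $G$ is simply connected of noncompact type.

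The three proofs follow the same route:
$$\boxed{\text{generic flags}}\ \longrightarrow\ \boxed{\text{small local stabilizers}}\ \longrightarrow\ \boxed{\text{changes at finitely many primes}}$$
The middle step is the following theorem. It shows that quadratic and skew-hermitian forms are exceptional among all representations.

**Theorem 4.** *Let $k$ be a nonarchimedean completion of $K$ that splits $D$, and assume that $G$ has no transvections. There is a finite subgroup $S\subset G_k$ every neighborhood of which contains the stabilizer of a lattice. Unless $G=\mathrm{SO}(W)$, one can take $S=Z_k$.*

## 2. Geometry of flags in $W$

In this section, groups and varieties are taken over an algebraic closure. Let $\mathfrak g$ be the Lie algebra of $G$, and fix a maximal torus $T$. For a root $\alpha$, denote by $X_\alpha\in\mathfrak g$ a root vector and by $\alpha^\vee\in\mathfrak g$ the coroot. The transvections in $G$ are the elements $1+X$ with $X\in\mathfrak g$ of rank 1. We use a theorem of Kostant and Zarhin.

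**Lemma 2.1** [10, Theorem 1.2]. *An irreducible semisimple subalgebra of $\mathfrak{gl}(W)$ containing $\mathrm{diag}(1,0,\dots,0,-1)$ is $\mathfrak{sl}(W)$, $\mathfrak{sp}(W)$ or $\mathfrak{so}(W)$.*

The first two of these algebras contain elements of rank 1, and the third does not.

**Lemma 2.2.** *There are decompositions $G=G'\times G''$ and $V=V'\oplus V''$ over $K$, with $G'\subset\mathrm{GL}_D(V')$ and $G''\subset \mathrm{GL}_D(V'')$, such that $G'$ has no transvections and $G''$ is simply connected. If $D=K$, then $G''$ has noncompact type.*

**Proof:** The lines spanned by elements of rank 1 form a closed invariant subset of $\mathbb P(\mathfrak g)$. By Borel's fixed point theorem, a semisimple group with a transvection therefore has a root vector of rank 1. Let $G''$ be the product of the simple factors $G_i$ that contain a transvection, and let $G'$ be the product of the others. Both are defined over $K$, and $G'$ has no transvections.

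Write $W$ as a sum of irreducible $G$-modules. A root vector of $G_i$ of rank 1 is nonzero on just one summand $W_i$, so $G_i$ acts trivially on the others. The corresponding coroot acts as $\mathrm{diag}(1,0,\dots,0,-1)$. By Lemma 2.1, the image of $G$ in $\mathrm{GL}(W_i)$ is $\mathrm{SL}(W_i)$ or $\mathrm{Sp}(W_i)$. This image is simple, so it equals $G_i$, and the other factors act trivially on $W_i$. We take $V'$ to be the fixed space of $G''$ and $V''$ its invariant complement.

If $D=K$, then $W_i$ is defined over the field of definition of $G_i$. Hence $G_i$ is split over that field, and the $K$-simple factors of $G''$ are isotropic. ∎

To find the stabilizer of a generic flag, we compare conjugacy classes with fixed point sets. This method goes back to [1], and it is applied to Grassmannians in [9].

**Proposition 2.1.** *Assume that $G$ has no transvections. Then all complete flags in some dense open subset of the flag variety of $W$ have finite stabilizer in $G$. Unless $G=\mathrm{SO}(W)$, the subset can be chosen so that these stabilizers equal $Z$.*

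**Proof:** If $g\in\mathrm{GL}(W)$ is semisimple or unipotent, the codimension of the set of flags fixed by $g$ is half the dimension of the conjugacy class $\mathrm{GL}(W)\cdot g$ [18]. For a character $\gamma$ of $T$, let
$$\operatorname{mult}(\gamma)=\sum_\mu\dim W_\mu\,\dim W_{\mu+\gamma}$$
be its multiplicity in $\mathfrak{gl}(W)$. Every root $\alpha$ satisfies
$$\operatorname{mult}(\alpha)\ \ge\ \sum_\mu\min(\dim W_\mu,\dim W_{\mu+\alpha})\ \ge\ \operatorname{rank}X_\alpha\ \ge\ 2.\tag{1}$$

*Unipotent elements.* Let $X\in\mathfrak g$ be nilpotent and nonzero. After conjugation, $X$ belongs to an $\mathfrak{sl}_2$-triple whose semisimple element $\eta$ lies in $\operatorname{Lie}T$. On any $\mathfrak{sl}_2$-module, the rank of $X$ is the number of eigenvalues of $\eta$ other than 0 and 1, counted with multiplicity. Applying this to $\mathfrak g$ and to $\mathfrak{gl}(W)$, we obtain from (1) that $\dim\mathrm{GL}(W)\cdot X\ge2\dim G\cdot X$.

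The orbit $G\cdot X$ is stable under nonzero scalars. The flags preserved by some member of it thus have codimension at least
$$\tfrac12\dim\mathrm{GL}(W)\cdot X-(\dim G\cdot X-1)\ \ge\ 1.$$
There are finitely many nilpotent orbits, so a generic flag is fixed by no unipotent element of $G$ other than 1.

*Semisimple elements.* For $s\in T$, (1) gives
$$\dim\mathrm{GL}(W)\cdot s=\sum_{\gamma(s)\ne1}\operatorname{mult}(\gamma)\ \ge\ 2\,\#\{\alpha:\alpha(s)\ne1\}=2\dim G\cdot s.$$
If the inequality is strict, the flags fixed by some $G$-conjugate of $s$ are not dense. This set of flags depends only on the eigenspaces of $s$, for which there are finitely many possibilities. By the Jordan decomposition, the generic stabilizer is therefore $Z$, unless equality holds for some nonscalar $s$. Equality means:
$$\text{if }\gamma(s)\ne1\text{ and }\operatorname{mult}(\gamma)>0,\text{ then }\gamma\text{ is a root and }\operatorname{mult}(\gamma)=2.\tag{2}$$

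*The case of equality.* Join two weights $\mu,\nu$ of $W$ when $\mu(s)\neq\nu(s)$. Since $s$ is not scalar, this gives a connected graph with at least two vertices. For joined weights, (2) forces equality throughout (1) for the root $\nu-\mu$. Hence $W_\mu$ and $W_\nu$ are lines and $X_{\nu-\mu}W_\mu=W_\nu$. It follows that $W$ is irreducible and that its weights are simple.

Fix an inner product invariant under the Weyl group, and let $\alpha$ be longest among the roots with $\alpha(s)\ne1$. As $X_\alpha$ has rank 2, the nonzero eigenvalues of $\alpha^\vee$ on $W$ are either $2,-2$ or $1,1,-1,-1$. In the first case, $\frac12\alpha^\vee=\mathrm{diag}(1,0,\dots,0,-1)$.

In the second case, let $\mu,\nu,\mu-\alpha,\nu-\alpha$ be the corresponding weights, and put $\beta=\mu-\nu$. Then $\beta$ is nonzero and orthogonal to $\alpha$. The characters $\beta\pm\alpha$ are differences of weights and are longer than $\alpha$, so they are trivial on $s$ by (2). Thus $\beta(s)=\alpha(s)\ne1$, and $\beta$ is a root with $\operatorname{mult}(\beta)=2$. The only nontrivial $\beta$-strings of weights are then $\{\mu,\nu\}$ and $\{\mu-\alpha,\nu-\alpha\}$. Consequently $\frac12(\alpha^\vee+\beta^\vee)$ acts by 1 on $W_\mu$, by $-1$ on $W_{\nu-\alpha}$, and by 0 on all other weight spaces.

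In both cases Lemma 2.1 gives $G=\mathrm{SO}(W)$. For this group, a flag of nondegenerate subspaces determines a decomposition of $W$ into orthogonal lines, so its stabilizer is finite. ∎

**Definition 2.1.** For a basis $e=(e_1,\dots,e_m)$ of $W$, let $S_e\subset G$ be the stabilizer of the associated flag. Put $y_j=e_1\wedge\dots\wedge e_j$ and
$$y(e)=(y_1,\dots,y_{m-1})\in\bigoplus_{j=1}^{m-1}\textstyle\bigwedge^jW.$$
We call $e$ *generic* if the orbit $G\cdot y(e)$ is closed, $S_e$ is finite, and $S_e=Z$ in case $G\ne\mathrm{SO}(W)$.

**Proposition 2.2.** *If $G$ has no transvections, there is a generic basis over every extension of $K$ that splits $D$.*

**Proof:** Let $Y$ be the closure of the set of all $y(e)$. Its coordinate ring is the multihomogeneous coordinate ring of the flag variety, which is factorial [8, §9.2]. Popov's criterion [15] states that, when a connected semisimple group acts on a factorial affine variety with reductive generic stabilizers, the generic orbits are closed. It applies here, because the stabilizer of $y(e)$ lies in $S_e$, which is generically finite by Proposition 2.1. Hence the generic bases include a dense open subset of the variety of bases. That variety is isomorphic to $\mathrm{GL}_m$, so its rational points are dense. ∎

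## 3. Stabilizers of local lattices and their spinor norm

Let $k=K_{\mathfrak p}$ be nonarchimedean, with valuation $\operatorname{ord}$ and prime element $\pi$. For a lattice $\Lambda$ in $V_{\mathfrak p}$, we write $G_k(\Lambda)$ for its stabilizer and $H(\Lambda)$ for $\theta(G_k(\Lambda))$. We use the following standard facts; see [14, Chs. 6 and 8].

- The map $\theta:G_k\to H^1(k,F)$ is onto, and its kernel $\rho(\widetilde G_k)$ is open.
- Stabilizers of lattices are compact, and every compact subgroup stabilizes a lattice.
- If $k$ splits $D$, lattices in $V_{\mathfrak p}$ correspond $G_k$-equivariantly to $\mathcal O_k$-lattices in $W$.
- A global lattice can be changed at will at finitely many places. At almost all places, $H_{\mathfrak p}(\Lambda)$ is the group of unramified classes.

We first construct lattices with large spinor image, using the Bruhat–Tits building [19]. The next lemma is well known.

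**Lemma 3.1.** *Some lattice satisfies $H(\Lambda)=H^1(k,F)$.*

**Proof:** The stabilizer $U\subset G_k$ of a chamber is compact. Since $\widetilde G_k$ is transitive on chambers, $G_k=\rho(\widetilde G_k)U$. Any lattice stable under $U$ will do. ∎

Suppose that $G$ has a split maximal torus $T$ over a field $E$, with preimage $\widetilde T$ in $\widetilde G$. The group $P=X_*(T)/X_*(\widetilde T)$ has exponent $f$, and
$$H^1(E,F)=T_E/\rho(\widetilde T_E)=P\otimes E^*.$$
If $E=k$ and $\mathfrak p\nmid f$, the unramified classes form the subgroup $P\otimes\mathcal O_k^*$.

**Lemma 3.2.** *Let $G$ be split over $k$, and let $d$ be a prime power dividing $f$. There is a subgroup $P(d)\subset P$, depending only on $d$ and the root datum, such that $P/P(d)\cong\mathbb Z/d\mathbb Z$ and some lattice satisfies $H(\Lambda)=(1\otimes\operatorname{ord})^{-1}\big(P(d)\big)$.*

**Proof:** Let $G_1,G_2,\dots$ be the simple factors of the adjoint group, and let $P_1,P_2,\dots$ be the corresponding groups, so that $P\subset\prod P_i$. As $d$ is a prime power, it divides the exponent of the image of $P$ in some $P_i$, say $P_1$. Choose a subgroup $Q$ of this image with cyclic quotient of order $d$, and let $P(d)$ be its preimage in $P$.

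Put $\kappa=(1\otimes\operatorname{ord})\circ\theta:G_k\to P$. Recall that $P_i$ acts on the fundamental chamber of the building of $G_i$, simply transitively on its special vertices. An element $\omega\in P$ acts on these chambers as does some $n_\omega\in G_k$ with $\kappa(n_\omega)=\omega$. Moreover, if $g\in G_k$ fixes a point of the closed chamber of $G_i$, then so does $\kappa(g)$.

Take the face of the chamber of $G_1$ spanned by a $Q$-orbit of special vertices, and let $x_1$ be its barycenter. The stabilizer of $x_1$ in $P_1$ is $Q$. For $i>1$, let $x_i$ be the barycenter of the chamber of $G_i$. The stabilizer $U\subset G_k$ of $(x_1,x_2,\dots)$ is compact. It contains $T(\mathcal O_k)$ and the $n_\omega$ with $\omega\in P(d)$, so $\theta(U)\supset(1\otimes\operatorname{ord})^{-1}(P(d))$.

The group $U$ also contains the image of the parahoric subgroup of $\widetilde G_1$ attached to the face. A fixed point of $U$ in the building of $G_1$ therefore lies in the closed face. It is fixed by $Q$, so it equals $x_1$.

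Now let $\Lambda$ be stable under $U$. The compact group $G_k(\Lambda)\supset U$ fixes a point of the building of $G_1$, and this point must be $x_1$. Hence $\kappa(G_k(\Lambda))\subset P(d)$. ∎

For quadratic and skew-hermitian forms, small spinor images come from diagonal lattices with widely separated scales, as in [11] and [3].

**Lemma 3.3.** *Let $N$ be a group with $k^{*2}\subset N\subset k^*$.*

1. *A quadratic space over $k$ of dimension at least 3 has a lattice with $H(\Lambda)\subset N$ if and only if it is similar to $\langle a_1,\dots,a_m\rangle$ with all $a_i\in N$.*
2. *Let $N\neq k^*$. A skew-hermitian space $(V,h)$ of rank $r\geq2$ over the quaternion division $k$-algebra has such a lattice if and only if $N$ is the norm group of a quadratic extension $k(\sqrt\delta)$ and $\det h\in(-\delta)^rk^{*2}$.*

**Proof:** In either setting, write $h$ for the form, and write $\mathcal O$ for $\mathcal O_k$ or the maximal order. Take an orthogonal basis $s_1,s_2,\dots$ with $a_i=h(s_i,s_i)$, and put $\Lambda_M=\bigoplus_i\pi^{iM}\mathcal Os_i$. Let $g\in G_k(\Lambda_M)$ and $gs_i=\sum_jg_{ij}s_j$. Then $g_{ij}\in\pi^{(j-i)M}\mathcal O$, and the same holds for $g^{-1}$. We also have $g_{ij}a_j=a_i\overline{(g^{-1})_{ji}}$.

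So the diagonal entries of $g$ are integral, and all the others tend uniformly to 0 as $M\to\infty$. Since $\ker\theta$ is open, for large $M$ the group $H(\Lambda_M)$ consists of the spinor norms of the diagonal elements of $G_k$. Modulo squares, it is generated by the products $a_ia_j$ in the quadratic case. In the skew-hermitian case it is generated by the norm groups of the fields $k(a_i)$ [3, Proposition 6.1].

Scaling a quadratic form does not change $\theta$, so the condition in 1 is sufficient. Conversely, every quadratic lattice is an orthogonal sum of pieces of rank 1 or 2 [12, §91]. A binary piece is stable under the symmetry $\tau_x$ in a vector $x$ whose length generates its norm ideal. It is then stable under $-\tau_x$, which is the symmetry in a vector orthogonal to $x$. Hence every lattice is stable under the symmetries in some orthogonal basis of the space. For that basis $a_1a_i\in H(\Lambda)$ for all $i$, which proves necessity.

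Skew-hermitian spaces over $k$ are classified by rank and determinant [17, Ch. 10, Theorem 3.6]. The condition in 2 thus gives $h\cong\langle a,\dots,a\rangle$ with $a^2=\delta$, and it is sufficient.

Conversely, a skew-hermitian lattice is an orthogonal sum of indecomposable pieces of rank 1 or 2 [3, §5]. Pieces of rank 2 occur only for dyadic $k$, and they force $H(\Lambda)=k^*$ [4, Theorem 2]. So if $H(\Lambda)\subset N\ne k^*$, then $\Lambda=\langle a_1\rangle\perp\dots\perp\langle a_r\rangle$, and $N$ is the norm group of every $k(a_i)$. These fields are then all isomorphic to one field $k(\sqrt\delta)$, and each $a_i$ has reduced norm in $-\delta k^{*2}$. ∎

## 4. Proof of Theorems 2, 3 and 4

We begin with Theorem 4, since the other two depend on it.

**Proof of Theorem 4:** Choose a generic basis $e$ over $k$ and put $S=S_e(k)$. For $M\geq 0$ define
$$\Lambda(e,M)=\bigoplus_{j=1}^m\pi^{M(2j-m-1)}\mathcal O_ke_j.\tag{3}$$
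We show that any neighborhood of $S$ contains $G_k(\Lambda(e,M))$ for all large $M$.

Let $g$ stabilize $\Lambda(e,M)$, and write $ge_j=\sum_ig_{ij}e_i$. Then $\operatorname{ord}g_{ij}\ge2M(i-j)$. The minor of $g$ with columns $1,\dots,j$ and rows $i_1<\dots<i_j$ thus has valuation at least $2M\sum_a(i_a-a)$. It follows that
$$gy_j\in\mathcal O_ky_j+\pi^{2M}\textstyle\bigwedge^j\Lambda(e,0).\tag{4}$$

The orbit of $y(e)$ is closed and its stabilizer is finite. Hence $g\mapsto gy(e)$ is a finite morphism from $G$ to $\bigoplus_j\bigwedge^jW$, and it is proper on $k$-points. By (4), all the groups $G_k(\Lambda(e,M))$ lie in one compact set. Again by (4), a limit of elements of these groups with $M\to\infty$ preserves every line $ky_j$, so it belongs to $S$. The assertion follows. ∎

**Proof of Theorem 2:** Conditions 1 and 2 are necessary by the definition of $\Sigma_\Lambda$. Assume that they hold. Then every $N_{\mathfrak p}$ contains the $n$-th powers. Any lattice therefore satisfies $H_{\mathfrak p}(\Lambda)=\mathcal O_{\mathfrak p}^*K_{\mathfrak p}^{*n}\subset N_{\mathfrak p}$ for almost all $\mathfrak p$. Changing it at the remaining places, we obtain a lattice with $\Sigma\subset\Sigma_\Lambda$.

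If the inclusion is strict, take $\sigma\ne1$ in $\operatorname{Gal}(\Sigma_\Lambda/\Sigma)$. By Chebotarev's theorem, $\sigma$ is the Frobenius of some prime $\mathfrak q$ of $K$ unramified in $\Sigma_\Lambda$. Replace $\Lambda_{\mathfrak q}$ by the lattice of Lemma 3.1. The new spinor class field is the largest subfield of $\Sigma_\Lambda$ in which $\mathfrak q$ splits completely. This is the fixed field of $\sigma$, which is smaller than $\Sigma_\Lambda$ and still contains $\Sigma$. After finitely many steps we reach $\Sigma$.

We now check the table. The elements of $Z_{K_{\mathfrak p}}$ are roots of unity, so they stabilize every lattice. This gives necessity in the first row. Sufficiency follows from Theorem 4, applied to the open subgroup $\theta^{-1}(N_{\mathfrak p})$. The last row is Lemma 3.3(2).

For the two middle rows we use Lemma 3.3(1). If the Hilbert symbol is trivial on $N_{\mathfrak p}$, a diagonal form with entries in $N_{\mathfrak p}$ has Hasse invariant $\prod_{i<j}(a_i,a_j)=1$. It is thus isometric to $\langle1,\dots,1,d\rangle$ with $d\in N_{\mathfrak p}$.

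Suppose that the symbol is nontrivial on $N_{\mathfrak p}$, and fix $d\in N_{\mathfrak p}$. For $a,b\in N_{\mathfrak p}$, the form $\langle1,\dots,1,a,b,abd\rangle$ has determinant $d$ and Hasse invariant $(a,b)(ab,-d)$. This equals 1 for $a=b=1$. To obtain $-1$, take $b=1$ and $(a,-d)=-1$ if that is possible, and otherwise take $(a,b)=-1$. So every form with determinant in $N_{\mathfrak p}$ is diagonalizable with entries in $N_{\mathfrak p}$. Finally, scaling preserves the determinant when $m$ is even, and can make it 1 when $m$ is odd. ∎

**Proof of Theorem 3:** In Lemma 2.2, every lattice in $V''$ has class number 1 for $G''$, by strong approximation. Using lattices of the form $\Lambda'\oplus\Lambda''$, we may assume that $G$ has no transvections. Write $G$ as an almost direct product $G^cG^{nc}$, where $G^c\ne1$ is compact at every archimedean place and $G^{nc}$ has noncompact type.

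Given $t>1$, let $\Pi$ consist of one place above each prime divisor of $t$. For $\mathfrak p\in\Pi$, choose a generic basis $e_{\mathfrak p}$ over $K_{\mathfrak p}$ and a compact open subgroup $U_{\mathfrak p}$ containing the finite group $S_{\mathfrak p}=S_{e_{\mathfrak p}}(K_{\mathfrak p})$. Fix a lattice, and let $U_{\mathfrak p}$ be its stabilizer for $\mathfrak p\notin\Pi$. Change it to $\Lambda(e_{\mathfrak p},M)$ at each $\mathfrak p\in\Pi$.

For large $M$, the stabilizer $U^M=\prod U^M_{\mathfrak p}$ of the new lattice is contained in $U=\prod U_{\mathfrak p}$. Its class number is then
$$\sum_g\big|\Gamma_g\backslash U/U^M\big|,\qquad\Gamma_g=g^{-1}G_Kg\cap U,$$
where $g$ runs over representatives of the finite set $G_K\backslash G_{\mathbb A_f}/U$. It suffices to show that each term is divisible by $t$ when $M$ is large.

Let $\Delta$ be the closure of the image of $\Gamma_g$ in $\prod_{\Pi}U_{\mathfrak p}$. Put $A_{\mathfrak p}=U_{\mathfrak p}\cap\rho(\widetilde G^{nc}_{\mathfrak p})$ and $A=\prod_\Pi A_{\mathfrak p}$. The group $\rho(\widetilde G^{nc}_{\mathbb A_f})$ is normal in $G_{\mathbb A_f}$, so strong approximation gives $A\subset\Delta$. The quotient $\Delta/A$ is finite. Indeed, $G/G^{nc}$ is compact at infinity, so $\Gamma_g$ has finite image in it, and $A_{\mathfrak p}$ has finite index in $U_{\mathfrak p}\cap G^{nc}_{\mathfrak p}$.

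Set $Q_{\mathfrak p}=U_{\mathfrak p}/A_{\mathfrak p}$ and $\mathcal X_{\mathfrak p}=U_{\mathfrak p}/A_{\mathfrak p}U^M_{\mathfrak p}$. Burnside's formula expresses our term through fixed point sets:
$$\big|\Gamma_g\backslash U/U^M\big|=\frac1{|\Delta/A|}\sum_{\delta\in\Delta/A}\ \prod_{\mathfrak p\in\Pi}\big|\mathcal X_{\mathfrak p}^{\delta}\big|.$$
The group $\Delta/A$ does not depend on $M$. So it is enough to prove that $|\mathcal X_{\mathfrak p}^\delta|$ tends to 0 $p$-adically as $M\to\infty$, where $p$ is the prime below $\mathfrak p$.

A representative $\delta_{\mathfrak p}\in U_{\mathfrak p}$ acts on $\operatorname{Lie}G^c$ by a geometrically inner automorphism, so it fixes a nonzero $K_{\mathfrak p}$-rational vector $Y$. For large $a$, the group $J=\exp(p^a\mathbb Z_pY)\cong\mathbb Z_p$ embeds in $Q_{\mathfrak p}$. It commutes with $\delta_{\mathfrak p}$, so it acts on $\mathcal X_{\mathfrak p}^\delta$.

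Let $R$ be an open normal subgroup of $Q_{\mathfrak p}$. By the proof of Theorem 4, for large $M$ the image of $U^M_{\mathfrak p}$ in $Q_{\mathfrak p}/R$ has order at most $|S_{\mathfrak p}|$, and so do its conjugates. The size of every $J$-orbit is then a power of $p$ that is at least $|JR/R|/|S_{\mathfrak p}|$. This bound tends to infinity as $R$ shrinks. ∎

## 5. Auxiliary primes and proof of Theorem 1

The group $C(\Lambda)$ is killed by $f$, because every $H^1(K_{\mathfrak p},F)$ is. Conversely, let
$$B=\bigoplus_{i=1}^r\mathbb Z/d_i\mathbb Z,$$
where the $d_i$ are prime powers dividing $f$. We must realize $B$. In Lemma 2.2 we have $C(\Lambda'\oplus\Lambda'')=C(\Lambda')$, so we may assume that $G$ has no transvections. We construct lattices with groups $0$, $P^r$ and $B$, in this order. Statements about freeness concern only the case $D=K$.

**Remark 5.1.** A change at one place multiplies the Steinitz class of a lattice by an ideal class that depends only on the old and new local lattices. Suppose that a change is available at each of infinitely many places, and let $h_K$ be the class number of $K$. Some $h_K$ of these changes produce the same ideal class. Performing exactly these preserves freeness.

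Apart from freeness, the first step is known [14, §8.2].

**Proposition 5.1.** *There is a lattice $\Lambda^0$ with $C(\Lambda^0)=0$, which is free if $D=K$.*

**Proof:** There is a finite set $\Omega_0$ of finite places outside which $G$ has weak approximation [14, Theorem 7.7]. Choose $\Lambda$ as in Lemma 3.1 at the places of $\Omega_0$. If $D=K$, make it free by a change at one further prime.

A character of $C(\Lambda)$ gives a family of continuous characters $\chi_{\mathfrak p}$ of the groups $G_{\mathfrak p}$. Their product is trivial on $G_K$, and $\chi_{\mathfrak p}=1$ for $\mathfrak p\in\Omega_0$. If almost all $\chi_{\mathfrak p}$ are trivial, weak approximation shows that they all are.

So if $C(\Lambda)\ne0$, infinitely many of the groups $H^1(K_{\mathfrak p},F)$ have nonzero image in it. Apply Lemma 3.1 at $h_K$ of these places, chosen as in Remark 5.1. This replaces $C(\Lambda)$ by a proper quotient, and we conclude by induction. ∎

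Let $\mathcal R$ be the group of classes $c\in\theta(G_K)$ with $c_{\mathfrak p}\in H_{\mathfrak p}(\Lambda^0)$ for all finite $\mathfrak p$. These classes are unramified outside a fixed finite set, so $\mathcal R$ is finite. Choose a totally complex finite Galois extension $L/K$ such that:

1. $L$ splits $D$ and $G$ and contains the $f$-th roots of unity;
2. $\mathcal R$ restricts to zero in $H^1(L,F)$;
3. $W$ has a generic basis $e$ over $L$, and all points of the finite group $\rho^{-1}(S_e)$ are $L$-rational.

Define $P$ by means of a split maximal torus over $L$. Let $\Omega$ be a finite set of places of $K$ containing the archimedean places, those dividing $f$, and those ramified in $L$. Enlarge it so that, outside $\Omega$, the group $H_{\mathfrak p}(\Lambda^0)$ consists of the unramified classes and, if $D=K$, the basis $e$ is a local basis of $\Lambda^0\otimes\mathcal O_L$.

Choose distinct primes $\mathfrak p_1,\dots,\mathfrak p_r\notin\Omega$ that split completely in $L$, and a prime $\mathfrak P_i$ of $L$ above each. We identify $K_{\mathfrak p_i}$ with $L_{\mathfrak P_i}$. The group $\mathcal O_{\mathfrak p_i}^*/\mathcal O_{\mathfrak p_i}^{*f}$ is cyclic of order $f$. If $u_i$ generates it, then
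$$H_{\mathfrak p_i}(\Lambda^0)=P\otimes u_i\cong P.$$

Let $\Lambda^1$ be obtained from $\Lambda^0$ by putting $\Lambda(e,M)$ at each $\mathfrak p_i$, with $M$ large. The exponents in (3) add up to zero, so freeness is preserved.

**Proposition 5.2.** *The natural map $\bigoplus_{i=1}^rP\otimes u_i\to C(\Lambda^1)$ is an isomorphism.*

**Proof:** By condition 3, the group $S_e(K_{\mathfrak p_i})$ lies in the open subgroup $\ker\theta$. The proof of Theorem 4 therefore gives $H_{\mathfrak p_i}(\Lambda^1)=0$. From the definitions we get an exact sequence
$$\mathcal R\longrightarrow\bigoplus_iH_{\mathfrak p_i}(\Lambda^0)\longrightarrow C(\Lambda^1)\longrightarrow C(\Lambda^0)=0.$$
The first map is zero by condition 2, since each $K_{\mathfrak p_i}$ contains $L$. ∎

The next lemma provides primes that affect only one summand.

**Lemma 5.1.** *Fix $i$. There are infinitely many primes $\mathfrak q$ of $K$, completely split in $L$, with the following property. For a suitable $\mathfrak Q\mid\mathfrak q$, identify $H^1(K_{\mathfrak q},F)=P\otimes L_{\mathfrak Q}^*$, and identify its quotient by $H_{\mathfrak q}(\Lambda^1)$ with $P$ through the valuation. Then the natural map $P\to C(\Lambda^1)$ is $\omega\mapsto-\omega\otimes u_i$.*

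**Proof:** Let $\mathfrak m$ be an ideal of $L$ divisible exactly by the primes above $\Omega\cup\{\mathfrak p_1,\dots,\mathfrak p_r\}$. Take it so divisible that elements congruent to 1 modulo $\mathfrak m$ are $f$-th powers at these primes. Choose $b\in\mathcal O_L$ that is congruent modulo $\mathfrak m$ to $u_i$ at $\mathfrak P_i$, and to 1 at the other primes of $\mathfrak m$.

The ray class of $(b)$ contains infinitely many primes $\mathfrak Q$ lying above completely split primes $\mathfrak q$ of $K$. Each has the form $\mathfrak Q=(a)$ with $a/b\equiv1\pmod{\mathfrak m}$. For $\omega\in P$, consider the corestriction
$$c=\operatorname{Cor}_{L/K}(\omega\otimes a)\in H^1(K,F).$$
Its component at a place of $K$ is the sum of the local corestrictions from the places above. Consequently:

- $c$ vanishes at the places of $\Omega$, and at $\mathfrak p_j$ for $j\ne i$;
- $c$ equals $\omega\otimes u_i$ at $\mathfrak p_i$;
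- $c$ has valuation $\omega$ at $\mathfrak q$;
- $c$ is unramified at all other places.

The map $H^1(K,\widetilde G)\to\prod_{\mathfrak p\mid\infty}H^1(K_{\mathfrak p},\widetilde G)$ is bijective [14, Theorem 6.6]. As $c$ vanishes at infinity, its image in $H^1(K,\widetilde G)$ is trivial, and so $c\in\theta(G_K)$. The components of $c$ therefore add up to zero in $C(\Lambda^1)$. Only those at $\mathfrak p_i$ and $\mathfrak q$ contribute, which proves the lemma. ∎

**Proof of Theorem 1:** For each $i$, choose $h_K$ of the primes $\mathfrak q$ given by Lemma 5.1, and replace $\Lambda^1_{\mathfrak q}$ by the lattice of Lemma 3.2 with $d=d_i$. We take all these primes distinct, and we select them as in Remark 5.1, so that freeness is preserved. Call the resulting lattice $\Lambda$.

At each such $\mathfrak q$, the new spinor image contains the old one, with quotient $P(d_i)$. By Lemma 5.1, the group $C(\Lambda)$ is the quotient of $C(\Lambda^1)$ by the subgroups $P(d_i)\otimes u_i$. Proposition 5.2 now gives
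$$C(\Lambda)\cong\bigoplus_{i=1}^rP/P(d_i)\cong B.\qquad∎$$

## 6. Examples

1. Let $D=\left(\frac{2,5}{\mathbb Q}\right)$, with $i^2=2$, and let $h=\langle i\rangle\perp\langle i\rangle$. Lattices on this space with spinor class fields $\mathbb Q$ and $\mathbb Q(\sqrt2)$ appear in [5, §6]. The algebra ramifies at 2 and 5, and $\det h$ is a square. At any other prime $W$ is similar to $\langle1,1,1,1\rangle$, which imposes no condition. At infinity $W$ is indefinite.

   By Theorem 2, the spinor class fields on this space are exactly the real abelian fields of exponent dividing 2 whose local degrees at 2 and 5 are at most 2. For instance, $\mathbb Q(\sqrt2,\sqrt{17})$ occurs, for a lattice of class number 4, while $\mathbb Q(\sqrt2,\sqrt5)$ does not.

2. Let $\mathfrak A$ be a central simple $K$-algebra of degree $n\ge3$, and let $G=\operatorname{Aut}\mathfrak A$ act on the space $V$ of elements of trace zero. Here $F=\mu_n$, $Z=1$ and $G\ne\mathrm{SO}(V)$, and $\theta$ is induced by the reduced norm. For a lattice $\Lambda\subset V$ and a sufficiently divisible integer $c$, the module $\mathcal O_K\oplus c\Lambda$ is an order with the same local stabilizers as $\Lambda$. Hence the spinor class fields of the orders of $\mathfrak A$ are exactly the finite abelian extensions of exponent dividing $n$ in which every real place that splits $\mathfrak A$ splits completely.

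3. Let $G=\mathrm{SL}_9/\mu_3$ act on $V=\bigwedge^3\mathbb Q^9$. By Theorem 1, the class numbers of the lattices in $V$ are the powers of 3. We have $Z\cong\mu_3$, and $\theta$ sends a cube root of unity to its class modulo cubes. By Theorem 2, the cyclic cubic field of prime conductor $p$ is a spinor class field in $V$ if and only if the cube roots of unity are cubes modulo $p$, that is, $p\equiv1\pmod 9$.
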